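\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage{a4wide}

\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\dvol}{\operatorname{dvol}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\onabla}{\overline{\nabla}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{definition}[equation]{Definition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[Wasserstein curvature from the Ricci identity]
{The curvature of Wasserstein space from the Ricci identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
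We give a short proof of Lott's formula for the curvature of the Wasserstein
space of a closed Riemannian manifold. The connection and the curvature both
come from one product rule for tensors averaged over the manifold.
\end{abstract}

\maketitle

\section{Introduction}

The probability measures with smooth positive density on a closed Riemannian
manifold $M$ form an infinite-dimensional manifold $P^\infty(M)$. It carries a
Riemannian metric, due to Otto \cite{Otto}, which is the infinitesimal form of
the quadratic Wasserstein distance. The book \cite{Villani} is a general
reference for this distance and for optimal transport.

Lott found the curvature tensor of Otto's metric \cite[Theorem 5.4]{Lott}. It is
the average of the curvature tensor of $M$, plus three terms that are quadratic
in a skew-symmetric tensor $T$. His proof computes the commutators of a family
of vector fields on $P^\infty(M)$, identifies the connection by Koszul's
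formula, and then expands the curvature term by term. Ding and Fang
\cite{Ding-Fang} gave an intrinsic treatment of the commutators and the
connection, and the whole calculation appears in coordinate-free notation in
\cite{GRS}. Gigli \cite{Gigli} extended the theory, including the curvature, to
measures that need not be smooth.

A second approach, which goes back to Otto when $M = \R^n$, regards
$P^\infty(M)$ as the base of a Riemannian submersion from $\Diff(M)$. One finds
the curvature of the $L^2$-metric on $\Diff(M)$ and applies an
infinite-dimensional version of O'Neill's theorem \cite{ONeill}; see
\cite{Carfora,Martin}. Recently Dello Schiavo and Pinamonti \cite{DSP} studied a
connection on a larger bundle, built from all vector fields on $M$ instead of
the gradients. It has the averaged curvature of $M$ as its curvature, without
the terms involving $T$.

The purpose of this paper is to obtain Lott's formula with almost no
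calculation. By the Ricci identity, curvature is the skew part of the covariant
derivative of a Hessian. The Hessian of the function
$\mu \mapsto \int_M \phi \, d\mu$ on $P^\infty(M)$ is the average of the Hessian
of $\phi$. So it is enough to know how to differentiate the average of a tensor
field $S$ on $M$, and this is done by the product rule. We use the resulting
identity three times. When $S$ is the metric of $M$, it says that the natural
connection on $P^\infty(M)$ preserves Otto's metric. When $S = d\phi$, it says
that the connection has no torsion. When $S = \Hess \phi$, it gives the
curvature.

Section \ref{section2} fixes the setting. It contains the only analytic input,
namely the solvability of the elliptic equation that is needed to define Otto's
metric. In Section \ref{section3} we prove the product rule and deduce the
Levi-Civita connection. In Section \ref{section4} we prove the curvature formula
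and compare the argument with the earlier ones.

\section{Smooth measures and gradient fields} \label{section2}

The material of this section is standard \cite{Lott,Otto}, and we keep the
notation of \cite{Lott} where possible.

Throughout, $(M,g)$ is a closed connected smooth Riemannian manifold with
$\dim M > 0$, Levi-Civita connection $\nabla$ and curvature
$R(X,Y) = \nabla_X \nabla_Y - \nabla_Y \nabla_X - \nabla_{[X,Y]}$.
A point of $P^\infty(M)$ is a probability measure $\mu = \rho \dvol_M$ with
$\rho$ smooth and positive. Thus $P^\infty(M)$ is an open subset of an affine
Fr\'echet space, whose tangent vectors are the smooth functions of integral
zero. For vector fields $Z, Z'$ on $M$ we write
\begin{equation} \label{metric}
\langle Z, Z' \rangle \: = \: \int_M g(Z,Z') \, d\mu,
\end{equation}
the measure $\mu$ being understood.

Let $\G = \{ \nabla \phi : \phi \in C^\infty(M) \}$. The operator
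$\phi \mapsto - \Div(\rho \nabla \phi)$ is elliptic and self-adjoint, and its
kernel consists of the constants. For each $k \ge 0$ it is therefore an
isomorphism from the Sobolev space $H^{k+2}(M)/\R$ onto the functions of
integral zero in $H^k(M)$. It is linear and continuous in $\rho$, so its inverse
is smooth in $\rho$. Hence $X \mapsto - \Div(\rho X)$ identifies $\G$ with
$T_\mu P^\infty(M)$, and this gives a smooth trivialization
$TP^\infty(M) = P^\infty(M) \times \G$. Otto's metric is the restriction of
(\ref{metric}) to $\G$.

A vector field on $P^\infty(M)$ is now a smooth map
$X : P^\infty(M) \rightarrow \G$. The constant map with value $\nabla \phi$ is
denoted by $V_\phi$. If $F$ is a smooth function on $P^\infty(M)$, with values
in $\R$ or in $\G$, then its derivative along $X$ is
\begin{equation} \label{derivative}
(D_X F)(\mu) \: = \: \frac{d}{d\epsilon} \Big|_{\epsilon = 0}
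F \bigl( \mu - \epsilon \Div(\rho X(\mu)) \dvol_M \bigr).
\end{equation}
For the function $F_\phi(\mu) = \int_M \phi \, d\mu$, an integration by parts
gives
\begin{equation} \label{gradient}
D_X F_\phi \: = \: \int_M d\phi(X) \, d\mu \: = \: \langle V_\phi, X \rangle.
\end{equation}
In particular, $F_\phi$ has gradient $V_\phi$.

In (\ref{gradient}) and below, when an operation on $M$ is applied to vector
fields on $P^\infty(M)$, it is applied to their values at $\mu$. For example,
$\nabla_X Y$ stands for $\nabla_{X(\mu)} (Y(\mu))$. This is a vector field on
$M$ which need not be a gradient.

Let $\Pi_\rho$ be the projection onto the closure of $\G$ that is orthogonal
for (\ref{metric}). If $Z$ is a smooth vector field on $M$ then $\Pi_\rho Z$ is
the unique $X \in \G$ with $\Div(\rho X) = \Div(\rho Z)$, since this equation
says that $Z - X$ is orthogonal to $\G$. So $\Pi_\rho Z$ lies in $\G$ and is
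smooth in $(\rho, Z)$. For $X, Y \in \G$, put
\begin{equation} \label{T}
T(X,Y) \: = \: (I - \Pi_\rho) \nabla_X Y.
\end{equation}
We abbreviate $T(\nabla \phi, \nabla \phi')$ to $T_{\phi \phi'}$. After lowering
an index, this is the $1$-form with the same name in \cite[(5.1)]{Lott}.

\begin{lemma} \label{skew}
For $X, Y \in \G$, the field $T(X,Y)$ is orthogonal to $\G$ and equals
$-T(Y,X)$.
\end{lemma}
\begin{proof}
The first claim holds by definition. Since Hessians on $M$ are symmetric,
$\nabla_X Y + \nabla_Y X$ is the gradient of $g(X,Y)$, so it is killed by
$I - \Pi_\rho$.
\end{proof}

\section{Averaged tensors and the Levi-Civita connection} \label{section3}

In this section we write down a connection on $P^\infty(M)$ and find how it acts
on tensors that come from $M$. It will follow that it is the Levi-Civita
connection.

For vector fields $X, Y$ on $P^\infty(M)$, set
\begin{equation} \label{connection}
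\onabla_X Y \: = \: D_X Y + \Pi_\rho \nabla_X Y.
\end{equation}
The first term is the trivial connection on $P^\infty(M) \times \G$. The second
is smooth, and is bilinear in the values $X(\mu)$ and $Y(\mu)$. Hence $\onabla$
is a connection. As usual, it acts on a covariant tensor field $A$ on
$P^\infty(M)$ by
\begin{equation} \label{ontensors}
(\onabla_X A)(Y_1, \ldots, Y_k) \: = \: D_X \bigl( A(Y_1, \ldots, Y_k) \bigr)
- \sum_{j=1}^k A(Y_1, \ldots, \onabla_X Y_j, \ldots, Y_k).
\end{equation}

\begin{definition} \label{average}
The average of a smooth covariant $k$-tensor field $S$ on $M$ is the tensor
field $\widehat{S}$ on $P^\infty(M)$ whose value at $\mu$ is
\[
\widehat{S}(Y_1, \ldots, Y_k) \: = \: \int_M S(Y_1, \ldots, Y_k) \, d\mu.
\]
\end{definition}

Thus $\widehat{g}$ is Otto's metric, and (\ref{gradient}) says that
$\widehat{d\phi} = dF_\phi$.

\begin{lemma} \label{product}
For any such $S$, and any vector fields $X, Y_1, \ldots, Y_k$ on $P^\infty(M)$,
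\begin{align} \label{productrule}
(\onabla_X \widehat{S})(Y_1, \ldots, Y_k) \: = \: &
\int_M (\nabla_X S)(Y_1, \ldots, Y_k) \, d\mu \\
& + \sum_{j=1}^k \int_M S(Y_1, \ldots, T(X,Y_j), \ldots, Y_k) \, d\mu. \notag
\end{align}
\end{lemma}
\begin{proof}
The integral in Definition \ref{average} is continuous and multilinear in
$(\rho, Y_1, \ldots, Y_k)$, so we may differentiate one factor at a time. By
(\ref{gradient}), varying $\rho$ has the effect of differentiating the integrand
along $X(\mu)$ on $M$. Therefore
\begin{align*}
D_X \bigl( \widehat{S}(Y_1, \ldots, Y_k) \bigr) \: = \: &
\int_M (\nabla_X S)(Y_1, \ldots, Y_k) \, d\mu \\
& + \sum_{j=1}^k \int_M S(Y_1, \ldots, \nabla_X Y_j + D_X Y_j, \ldots, Y_k)
\, d\mu.
\end{align*}
Insert this into (\ref{ontensors}), and note that
$\nabla_X Y_j + D_X Y_j - \onabla_X Y_j = T(X,Y_j)$.
\end{proof}

\begin{proposition} \label{LC}
The connection $\onabla$ preserves Otto's metric and is torsion-free, i.e. it is
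the Levi-Civita connection. The Hessian of $F_\phi$ is
\begin{equation} \label{hessian}
\onabla dF_\phi \: = \: \widehat{\Hess \phi}.
\end{equation}
\end{proposition}
\begin{proof}
If $S = g$ or $S = d\phi$ then each term of the sum in (\ref{productrule}) is
the inner product of a value of $T$ with a gradient, and so is zero. The first
case gives $\onabla \widehat{g} = 0$ and the second gives (\ref{hessian}). The
right-hand side of (\ref{hessian}) is symmetric, so
\[
0 \: = \: (\onabla_Y dF_\phi)(X) - (\onabla_X dF_\phi)(Y)
\: = \: \langle V_\phi, \onabla_X Y - \onabla_Y X - [X,Y] \rangle,
\]
where $[X,Y]$ is the Lie bracket on $P^\infty(M)$. Every tangent vector is a
value of some $V_\phi$, so the torsion vanishes.
\end{proof}

\begin{remark} \label{credit}
The conclusions of Proposition \ref{LC} are known. The connection is in
\cite[Section 4]{Lott}, and it appears as a projected derivative in
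\cite{Ambrosio-Gigli,Gigli}. The Hessian of $F_\phi$ belongs to the formal
calculus of \cite{Otto-Villani}, and (\ref{hessian}) is equivalent to
\cite[Lemma 4.14]{Lott}. Averages of differential forms are used in
\cite{DSP,GKP}. Versions of (\ref{connection}) without the projection are
studied in \cite{DSP,Gigli}.
\end{remark}

\section{Curvature} \label{section4}

In this section we apply Lemma \ref{product} to a Hessian, and read off the
curvature $\overline{R}$ of $\onabla$.

We first recall the Ricci identity. If $f$ is a function on $M$ with gradient
$W$ then $\Hess f(Y,Z) = g(\nabla_Y W, Z)$. Differentiating gives
$(\nabla_X \Hess f)(Y,Z) = g(\nabla_X \nabla_Y W - \nabla_{\nabla_X Y} W, Z)$,
and hence
\begin{equation} \label{Ricci}
(\nabla_X \Hess f)(Y,Z) - (\nabla_Y \Hess f)(X,Z) \: = \: g(R(X,Y)W, Z).
\end{equation}
This derivation uses only that the connection is metric and torsion-free. It
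therefore applies equally on $P^\infty(M)$, to the function $F_\phi$ and its
gradient $V_\phi$.

\begin{theorem}[Lott] \label{main}
At every $\mu \in P^\infty(M)$, and for all
$\phi_1, \ldots, \phi_4 \in C^\infty(M)$,
\begin{align} \label{formula}
\langle \overline{R}(V_{\phi_1}, V_{\phi_2}) V_{\phi_3}, V_{\phi_4} \rangle
\: = \: &
\int_M g \bigl( R(\nabla \phi_1, \nabla \phi_2) \nabla \phi_3, \nabla \phi_4
\bigr) \, d\mu \: - \: 2 \langle T_{\phi_1 \phi_2}, T_{\phi_3 \phi_4} \rangle \\
& + \: \langle T_{\phi_2 \phi_3}, T_{\phi_1 \phi_4} \rangle
\: - \: \langle T_{\phi_1 \phi_3}, T_{\phi_2 \phi_4} \rangle. \notag
\end{align}
\end{theorem}
\begin{proof}
Write $V_i = V_{\phi_i}$, $T_{ij} = T_{\phi_i \phi_j}$ and $H = \Hess \phi_3$.
If a vector field $N$ on $M$ is orthogonal to $\G$ then
\[
\int_M H(N, V_i) \, d\mu \: = \: \int_M H(V_i, N) \, d\mu \: = \:
\langle \nabla_{V_i} V_3, N \rangle \: = \: \langle T_{i3}, N \rangle.
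\]
Taking $N = T_{12}$ and $N = T_{14}$, Lemma \ref{product} for $S = H$ becomes
\begin{equation} \label{third}
(\onabla_{V_1} \widehat{H})(V_2, V_4) \: = \:
\int_M (\nabla_{V_1} H)(V_2, V_4) \, d\mu
\: + \: \langle T_{12}, T_{43} \rangle \: + \: \langle T_{23}, T_{14} \rangle.
\end{equation}
By (\ref{hessian}), $\widehat{H}$ is the Hessian of $F_{\phi_3}$. Subtract from
(\ref{third}) the same equation with the indices $1$ and $2$ exchanged. The
Ricci identity, used on $P^\infty(M)$ on the left and on $M$ on the right, gives
\begin{align*}
\langle \overline{R}(V_1, V_2) V_3, V_4 \rangle \: = \: &
\int_M g(R(V_1,V_2)V_3, V_4) \, d\mu
\: + \: \langle T_{12} - T_{21}, T_{43} \rangle \\
& + \: \langle T_{23}, T_{14} \rangle \: - \: \langle T_{13}, T_{24} \rangle.
\end{align*}
Finally, $\langle T_{12} - T_{21}, T_{43} \rangle =
-2 \langle T_{12}, T_{34} \rangle$ by Lemma \ref{skew}.
\end{proof}

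Putting $\phi_3 = \phi_2$ and $\phi_4 = \phi_1$ recovers
\cite[Corollaries 5.13 and 5.15]{Lott}.

\begin{corollary} \label{sectional}
If $V_{\phi_1}$ and $V_{\phi_2}$ are orthonormal at $\mu$ then the plane that
they span has sectional curvature
\begin{equation} \label{K}
\int_M g \bigl( R(\nabla \phi_1, \nabla \phi_2) \nabla \phi_2, \nabla \phi_1
\bigr) \, d\mu \: + \: 3 \langle T_{\phi_1 \phi_2}, T_{\phi_1 \phi_2} \rangle.
\end{equation}
In particular, nonnegativity of the sectional curvature passes from $M$ to
$P^\infty(M)$.
\end{corollary}

\begin{remark} \label{comparedirect}
The proof shares two elementary facts with \cite{Lott}: the skew-symmetry of
$T$, which is Lemma 5.2 there and has the same proof, and the orthogonal
splitting of $\nabla_X Y$. The difference is in what is differentiated. In
\cite[(5.6)--(5.12)]{Lott} the curvature is written as a sum of five terms.
Evaluating them requires a formula for $[V_{\phi_1}, V_{\phi_2}]$, and produces
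eight expressions, quadratic in the Hessians of the $\phi_i$, which cancel in
pairs. When one differentiates the tensor $\widehat{H}$ instead, these
expressions do not arise and no commutator has to be computed. All of the
correction terms in (\ref{formula}) come from the two arguments of $H$. The
separate derivation of the connection also disappears, since Lemma
\ref{product} covers it.
\end{remark}

\begin{remark} \label{comparesubmersion}
A complete proof by the submersion method needs the connection and curvature of
the $L^2$-metric on $\Diff(M)$, the submersion property, O'Neill's formula for
weak Riemannian metrics, and the identification of O'Neill's tensor with $T$.
None of these is used above.

The closest precedent that we know for our method is the proof of O'Neill's
formula by Micheli, Michor and Mumford \cite[Section 2]{MMM}. They derive an
expression for curvature in terms of closed $1$-forms, and then compare its
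values on the total space and on the base. We likewise write one identity on two
spaces. Here the spaces are $P^\infty(M)$ and $M$, averaging takes the place of
pullback, and the Ricci identity takes the place of their curvature expression.
\end{remark}

\begin{remark} \label{circle}
The sign and the constant in (\ref{K}) can be tested on $M = \R/2\pi\Z$ with the
uniform measure. For an integer $n \ge 1$, take
$\nabla \phi_1 = \sqrt{2} \cos(n\theta) \, \partial_\theta$ and
$\nabla \phi_2 = \sqrt{2} \sin(n\theta) \, \partial_\theta$. Then
$\nabla_{\nabla \phi_1} \nabla \phi_2 = n (1 + \cos 2n\theta) \,
\partial_\theta$, so $T_{\phi_1 \phi_2} = n \, \partial_\theta$ and the
sectional curvature is $3n^2$. This is the value found in \cite{GRS}, where it
is also confirmed from the Wasserstein distance itself.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ambrosio-Gigli} L. Ambrosio and N. Gigli,
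``Construction of the parallel transport in the Wasserstein space'',
Methods Appl. Anal. 15 (2008), 1--30.

\bibitem{Carfora} M. Carfora,
``The Wasserstein geometry of non-linear sigma models and the
Hamilton--Perelman Ricci flow'', arXiv:1405.0827.

\bibitem{DSP} L. Dello Schiavo and A. Pinamonti,
``A `global' perspective on the differential geometry of Wasserstein spaces'',
arXiv:2607.27121.

\bibitem{Ding-Fang} H. Ding and S. Fang,
``Geometry on the Wasserstein space over a compact Riemannian manifold'',
arXiv:2104.00910.

\bibitem{GKP} W. Gangbo, H. K. Kim and T. Pacini,
``Differential forms on Wasserstein space and infinite-dimensional Hamiltonian
systems'', Mem. Amer. Math. Soc. 211 (2011), no. 993.

\bibitem{Gigli} N. Gigli,
``Second order analysis on $(\mathcal{P}_2(M), W_2)$'',
Mem. Amer. Math. Soc. 216 (2012), no. 1018.

\bibitem{GRS} A. M. de S\'a Gomes, C. S. Rodrigues and L. A. B. San Martin,
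``The Wasserstein space of the circle is not flat'', arXiv:2610.00625.

\bibitem{Lott} J. Lott,
``Some geometric calculations on Wasserstein space'',
Comm. Math. Phys. 277 (2008), 423--437. Numbering is that of
arXiv:math/0612562.

\bibitem{Martin} A. Martin,
``Curvature condition on the Wasserstein space over a closed Riemannian
manifold'', arXiv:2611.20989.

\bibitem{MMM} M. Micheli, P. W. Michor and D. Mumford,
``Sobolev metrics on diffeomorphism groups and the derived geometry of spaces of
submanifolds'', arXiv:1202.3677.

\bibitem{ONeill} B. O'Neill,
``The fundamental equations of a submersion'',
Michigan Math. J. 13 (1966), 459--469.

\bibitem{Otto} F. Otto,
``The geometry of dissipative evolution equations: the porous medium equation'',
Comm. Partial Differential Equations 26 (2001), 101--174.

\bibitem{Otto-Villani} F. Otto and C. Villani,
``Generalization of an inequality by Talagrand and links with the logarithmic
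Sobolev inequality'', J. Funct. Anal. 173 (2000), 361--400.

\bibitem{Villani} C. Villani,
\emph{Topics in Optimal Transportation},
Graduate Studies in Mathematics 58, Amer. Math. Soc., Providence (2003).

\end{thebibliography}

\end{document}
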